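# Existence and size of ansa defects around a charged particle in a nematic liquid crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the global minimizers of the Landau-de Gennes free energy around a sphere of charge $Ze$ and radius $R$ in a nematic with negative dielectric anisotropy. The electric field is self-consistent, the anisotropy need not be small, and no symmetry is assumed. For large $Z$ in a grounded spherical cell, we prove that the defect structure changes at a radius $r_*\propto Z^{2/3}$, up to logarithmic factors. Inside $r_*$, nearly every concentric sphere is crossed by four well separated $+1/2$ disclinations. Outside $r_*$, nearly every sphere carries two $+1$ cores instead. Thus the "ansa" defects found in simulations are much smaller than the range $\ell\propto Z$ of the director distortion, and they appear at $Z\propto R^{3/2}$ rather than $Z\propto R$. In an unbounded nematic, we prove that no minimizer is axially symmetric above the same threshold.

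## 1 Introduction

A particle that aligns the surrounding nematic is usually accompanied by topological defects [1]. The alignment may come from surface anchoring or from the electric field of the particle. In the second case the director is distorted over a length $\ell$ proportional to the charge number $Z$ [2,3].

For negative dielectric anisotropy, Foret and Onuki [3] imposed axial symmetry and computed two defect segments whose length grew linearly with $Z$. Tojo, Furukawa, Araki and Onuki [4] removed the symmetry assumption. Their simulations showed two half-integer disclination arches with four feet on the particle, which they named ansae. They estimated that defects form when $\ell/R$ is large and lie at a distance of order $\ell-R$ from the surface.

Similar handles have since been computed and observed on neutral particles with planar anchoring [5], and charged colloids have been studied in nematic electrolytes [6]. Rigorous work covers colloids in a prescribed uniform field [7], boojums under axial or uniaxial constraints [8], and the electrostatic coupling in the director theory [9]. To our knowledge, neither the existence nor the size of ansae has been derived from the model.

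In this paper we do so for large charge. The ansae extend to $r_*\sim(\ell^2\xi)^{1/3}$, where $\xi$ is the core size of a disclination. The energy balance behind this length is the one that Vitelli and Nelson [10] estimated for nematic shells, where the four half-integer defects of Lubensky and Prost [11] compete with two escaped ones. Here a field coherence length takes the place of the shell thickness. A proof must overcome two difficulties: the electrostatic energy is nonlocal, and the ansae carry a vanishing fraction of the distortion energy of a large cell.

Section 2 sets up the model. Section 3 derives a lower bound on spheres, an upper bound in balls, and a differential inequality that links them. Section 4 states and proves the results. Section 5 contains a summary and remarks.

## 2 Theoretical background

### 2.1 Model

We use the model of [4] without short-range anchoring. The particle occupies $r<R$, has dielectric constant $\varepsilon_p$, and is uniformly charged. Outside it, the gradient energy density is $L|\nabla Q|^2/2$ and the bulk density is
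$$\tfrac12A_2\,{\rm tr}\,Q^2-\tfrac13A_3\,{\rm tr}\,Q^3+\tfrac14A_4({\rm tr}\,Q^2)^2,$$
with $A_3,A_4>0$ and $A_2<A_3^2/27A_4$. We measure lengths in units of $\xi=(L/A_4)^{1/2}$, energies in units of $L\xi$, and the induction $D$ in units of $(8\pi L)^{1/2}/\xi$. Then
$$\mathcal F=\int_{r>R}\Big[\tfrac12|\nabla Q|^2+f(Q)\Big]+\int D\cdot\varepsilon^{-1}D. \tag{1}$$
The bulk density $f$ is shifted to have minimum zero. It vanishes on the manifold $\mathcal N$ of tensors $Q^0[n]=S(nn-I/3)$, and its Hessian is positive definite normal to $\mathcal N$.

In the nematic, $\varepsilon=\varepsilon_0I+\varepsilon_1Q$ with $\varepsilon_1<0$. We set $\varepsilon_\perp=\varepsilon_0-S\varepsilon_1/3$ and assume $\varepsilon_\parallel=\varepsilon_0+2S\varepsilon_1/3>0$. To keep $\varepsilon$ positive, we restrict $Q$ to the compact convex set $\mathcal K=\{\varepsilon(Q)\ge\varepsilon_mI\}$, with any fixed $\varepsilon_m\in(0,\varepsilon_\parallel)$. The stability condition of [4] corresponds to $\varepsilon_m=1$.

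Let $\omega$ be the radial unit vector and $D_0$ the radial solution of Gauss's law. Then
$$D=D_0+b,\quad \nabla\cdot b=0,\qquad D_0=\frac{\ell\,\omega}{r^2}\ \ (r>R),\qquad \ell=\frac{|Z|e}{\xi(8\pi L)^{1/2}}. \tag{2}$$
This $\ell$ differs from that of [4] by a material constant. Minimizing over $b\in L^2$ gives the Poisson equation with a grounded boundary.

We consider two geometries.

- **A spherical cell** $r<H$. The wall is free. If $H\ge\ell^{2/3}$, it may instead be anchored at the bipolar state (12) below.
- **An unbounded nematic**, with $Q-Q^0[e_z]\in L^6$.

Minimizers exist by the direct method, and they are continuous in the open fluid region. Indeed, De Giorgi's theorem for the potential gives $\int_{B_a}|D|^2=O(a^{1+c})$ in small balls, for some $c>0$. Harmonic replacement of $Q$ at fixed $D$ stays in $\mathcal K$, so $Q$ minimizes the Dirichlet energy in $B_a$ up to $O(a^{1+c})$. Hölder continuity follows from Morrey's criterion [12].

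Throughout, the material is fixed, $\ell$ is sufficiently large, and
$$\Lambda=\ln\ell,\qquad R^2\ge\ell\Lambda. \tag{3}$$
This condition says that the surface field is too weak to change $S$ appreciably. The positive constants $c,C$ depend only on the material and on an exponent $\gamma$ introduced below. The symbol $\asymp$ denotes two-sided bounds with such constants.

### 2.2 Radial reference state

We first subtract the large radial part of the energy exactly. For a small number $E$, let
$$w(Q)=f(Q)-E^2\,\omega\cdot\varepsilon(Q)\omega .$$
A tensor near $\mathcal N$ whose director is not $\pm\omega$ can be written as
$$O_\alpha\,(Q^0[t]+Y)\,O_\alpha^T. \tag{4}$$
Here $t\perp\omega$ is a unit vector, $O_\alpha$ is the rotation by $\alpha$ in the $(t,\omega)$ plane, and $Y$ is a small symmetric traceless tensor with eigenvector $t$. In these coordinates,
$$w=w(Q^0[t]+Y)+|\varepsilon_1|E^2\,[S+O(|Y|)]\sin^2\alpha. \tag{5}$$

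The first term is uniformly convex in $Y$. Its minimizer $Y_E=O(E^2)$ is smooth in $E^2$, and it has $\omega$ as an eigenvector by reflection symmetry. Since $f\ge c$ away from $\mathcal N$, the minimum $w_*(E^2)$ of $w$ over $\mathcal K$ is attained exactly at the tensors $Q^0[t]+Y_E$. For them $\varepsilon\omega=\varepsilon_r\omega$, where $\varepsilon_r=-dw_*/d(E^2)=\varepsilon_\perp+O(E^2)$.

Define $E(r)$ by $\varepsilon_rE=\ell/r^2$. Then $E\le C/\Lambda$ by (3). Put $E_0=E\omega$ and $W=w-w_*\ge0$. Completing the square gives
$$f+D\cdot\varepsilon^{-1}D=w_*+2E_0\cdot D+X,\qquad X=W+(b-P)\cdot\varepsilon^{-1}(b-P), \tag{6}$$
where $P=(\varepsilon-\varepsilon_r)E_0$. The flux of $b$ through each sphere $S_r$ vanishes. Hence $\mathcal F$ equals a constant plus $G(H)$, or $G(\infty)$ in the unbounded case, where
$$G(\rho)=\int_{r<R}\frac{|b|^2}{\varepsilon_p}+\int_R^\rho g\,dr,\qquad g(r)=\int_{S_r}\Big[\tfrac12|\nabla Q|^2+X\Big]. \tag{7}$$

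For any small vector $v$,
$$X\ge W+2v\cdot(b-P)-v\cdot\varepsilon v\ge w_*(|E_0+v|^2)-w_*(E^2)+2\varepsilon_rv\cdot E_0+2v\cdot b .$$
Taking $v=b/\varepsilon_r$ and expanding $w_*$, we obtain for small $|b|$
$$X\ge\big[1-C(\Lambda^{-2}+|b|^2)\big]\,|b|^2/\varepsilon_\perp. \tag{8}$$

A change of variable removes the shift $Y_E$. Let $\mathcal M=\{Q^0[t]:t\perp\omega\}$ be the circle of tangential states. Write $Q=U+\chi\,O_\alpha Y_EO_\alpha^T$, where $(t,\alpha)$ are the coordinates (4) of $U$. The cutoff $\chi(\omega,U)$ is smooth and rotation invariant, equals 1 near $\mathcal M$, and is supported in a slightly larger neighborhood. The map $U\mapsto Q$ is a diffeomorphism of $\mathcal K$ that preserves the director, and
$$|Q-U|\le C\Lambda^{-2},\qquad |\nabla Q-\nabla U|\le C\Lambda^{-2}(|\nabla U|+1/r). \tag{9}$$
With $V$ as defined next, equation (5) gives $W\asymp V$. Also $|P|\le CE\,{\rm dist}(U,\mathcal M)$. Therefore
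$$X\asymp V+|b|^2,\qquad V={\rm dist}^2(U,\mathcal N)+E^2\,{\rm dist}^2(U,\mathcal M). \tag{10}$$

### 2.3 Estimate of the ansa size

By (10), the order can melt over a length 1, and the director can leave the tangent plane over a length $1/E\asymp r^2/\ell$. A tangential field on a sphere has defects of total strength 2. With $\kappa=2\pi S^2$, four $+1/2$ disclinations cost about $\kappa\ln r$, and two escaped $+1$ cores cost about $2\kappa\ln(\ell/r)$. This suggests that $g$ is close to
$$m(r)=\kappa\min\{\ln r,\ 2\ln(\ell/r)\},\qquad\text{with a crossover at } r_*=\ell^{2/3}. \tag{11}$$
We prove this below.

We will use the bipolar trial state $b=0$, $U=Q^0[n]$, with
$$n=e_\perp\sin\psi+e_z\cos\psi,\qquad \psi=\Big(\theta-\frac\pi2\Big)\min\Big\{\Big(\frac{\ell\sin\theta}{r}-1\Big)_+,1\Big\}. \tag{12}$$
Here $\theta$ is the polar angle and $e_\perp$ is the cylindrical radial vector. Where $\sin\theta>2r/\ell$, the director follows the meridians and $|\nabla n|^2=(r\sin\theta)^{-2}$. The two polar caps contribute $O(1)$ to $g$, and $n=e_z$ for $r>\ell$. Thus
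$$g\le2\kappa\ln(\ell/r)+C\quad(r<\ell),\qquad g\le C\ell^2/r^2\quad(r>\ell). \tag{13}$$

## 3 Variational method

Let $(Q,b)$ be a minimizer. Statements about a radius $\rho$ hold for almost every $\rho$. We write $g=g(\rho)$ and
$$\eta=\rho/\ell,\qquad \lambda=\ln(\ell/\rho),\qquad \mu=\ln\rho .$$
We regard $U$ on $S_\rho$ as a continuous $H^1$ map of the unit sphere. The density $u=\frac12|\nabla_\omega U|^2+\rho^2V$ has integral at most $C(1+g)$.

A *family* means finitely many disjoint closed discs on the unit sphere. Its *size* is the sum of their radii $a_i$. We use two standard facts.

*Covering* (the coarea formula and the boxing inequality [13]). If $v$ is continuous and has small $W^{1,1}$ norm, then $\{v\ge1\}$ is covered by a family of size at most $C\|v\|_{W^{1,1}}$.

*Growth* (Sandier and Jerrard [14]; see [15] for its use with $Q$ tensors). Two intersecting discs can be merged into one whose radius is the sum of theirs. By dilating all discs and merging those that touch, a small family grows with size proportional to $e^\tau$. The integral of a nonnegative function $v$ over the swept region is at least $\int d\tau\sum_ia_i\oint_iv$, where $\oint_i$ runs over the boundary of disc $i$.

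Apply the covering to $\delta^{-2}{\rm dist}^2(U,\mathcal N)$ and $\delta^{-2}{\rm dist}^2(U,\mathcal M)$, and use the Schwarz inequality. The sets where these distances are at least $\delta$ are covered by families of sizes at most
$$C\delta^{-2}(1+g)/\rho\qquad\text{and}\qquad C\delta^{-2}(1+g)\,\eta, \tag{14}$$
respectively, provided these numbers are small.

If $U$ is near $\mathcal N$ outside a family, we call a disc *odd* when the director is not orientable along its boundary. If $U$ is near $\mathcal M$ outside a family, each disc has a *strength* $k_i\in\frac12\mathbb Z$, the index of the line field $t$. Strengths add under merging, $\sum k_i=2$, and a disc is odd exactly when $k_i\notin\mathbb Z$. Merging cannot increase $\sum|k_i|$ or the number of odd discs.

For a given family, let $I_{\rm out}$ be the integral of $\frac12|\nabla_\omega U|^2$ outside the discs, and put
$$J=I_{\rm out}+\int_{S_\rho}X .$$

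### 3.1 Lower bound on a sphere

Fix $0<\gamma<1/2$. Suppose $\rho\le\ell^{1-\gamma}$ and $g\le\Lambda^2$. We take $\delta=1/\Lambda$ in (14) and grow discs in two stages.

*First stage.* Cover $\{{\rm dist}(U,\mathcal N)\ge\delta\}$ by a family of size $\Lambda^5/\rho$, and grow it to size $\Lambda^5\eta$. This takes the time $\mu-\lambda$, which is positive by (3). Around an odd disc the director travels at least the distance $\pi$. The Schwarz inequality gives
$$a_i\oint_i\tfrac12|\nabla_\omega U|^2\ge(1-C/\Lambda)\,\kappa/4 .$$
Let $p_1(\tau)$ be the number of odd discs.

*Second stage.* Add discs covering $\{{\rm dist}(U,\mathcal M)\ge\delta\}$ and merge. The size is now at most $2\Lambda^5\eta$. Let $p$ be the number of odd discs at this moment. It is even, and $p\le p_1(\tau)$. Grow the family to size $\Lambda^{-6}$, which takes the time $\lambda-O(\ln\Lambda)$. During this stage,
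$$a_i\oint_i\tfrac12|\nabla_\omega U|^2\ge(1-C/\Lambda)\,\kappa k_i^2 .$$
We have $k^2\ge|k|$ for integer $k$, $k^2\ge|k|-\frac14$ otherwise, and $k^2\ge|k|/2$ in both cases. Hence
$$q(\tau)\equiv\sum k_i^2\ \ge\ q_p\equiv\max\{2-p/4,\,1\}.$$

Set $\Phi(p)=p(\mu-\lambda)/4+q_p\lambda$. Then $\Phi(0)=2\lambda$, $\Phi(2)=\lambda+\mu/2$, and $\Phi(p)\ge\mu$ for $p\ge4$. The two stages sweep disjoint regions. Adding their contributions and using (9), we find a constant $C_0$ such that
$$z\equiv g-m+C_0\ln\Lambda\ \ge\ J+\tfrac12\kappa\,\Xi, \tag{15}$$
$$\Xi=\big[\Phi(p)-\min(\mu,2\lambda)\big]+\int\frac{p_1-p}{4}\,d\tau+\int(q-q_p)\,d\tau. \tag{16}$$
Here $J$ refers to the final family, and all three terms of $\Xi$ are nonnegative. If $g>\Lambda^2$, we define $z$ by the same formula and simply have $z\ge g/2$.

Two consequences will be needed. First, if the final family contains a negative strength, then $\sum|k_i|\ge3$ throughout the second stage, so $q-q_p\ge\frac12$. Second, $\mu-2\lambda=3\ln(\rho/r_*)$. Therefore
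$$z\ge c\Lambda\quad\text{if a final strength is negative}, \tag{17}$$
$$z\ge\tfrac34\kappa\,|\ln(\rho/r_*)|\quad\text{if }\rho>r_*,\ p\ge2,\ \text{ or if }\rho<r_*,\ p\le2. \tag{18}$$

### 3.2 Upper bound in a ball

The nearly uniform part of $b$ needs separate treatment. Let $\beta_1$ be the mean of $b$ over the ball $B_\rho$, and let $\beta_2$ be the mean of its tangential part $b_{\rm tan}$ over $S_\rho$. Put
$$h_1=\frac{4\pi\rho^2}{3\varepsilon_\perp}|\beta_1|^2,\qquad h_2=\frac{6\pi\rho^2}{\varepsilon_\perp}|\beta_2|^2 .$$
Since $\nabla\cdot b=0$, the spherical harmonic component of degree one of $b_r$ is $\beta_1\cdot\omega$. So $\varepsilon_\perp h_1$ is the squared norm of that component on $S_\rho$. The Schwarz inequality gives $\varepsilon_\perp h_2\le\int_{S_\rho}|b_{\rm tan}|^2$.

**Comparison inequality.** *There are constants $\delta_0,s_0,C$, and for each $\nu\in(0,\frac12]$ a constant $K\ge4$, with the following property. Suppose*
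$$\rho\ge KR,\qquad \Lambda^{-6}\le s\le s_0,\qquad \eta(1+g)\le s^2. \tag{19}$$
*Suppose also that ${\rm dist}(U,\mathcal M)\le\delta_0$ outside a family of size at most $s$ with all $k_i\ge0$. Take $m_c(r)=\kappa\ln r$. If all $k_i$ are integers, one may instead take $m_c(r)=2\kappa\ln(\ell/r)$. Put $\Delta=\ln(1/s)+s^{1/3}[g+m_c(\rho)]$. Then $J-h_1-h_2\ge-C\Delta$, and*
$$\frac1\rho\Big[G(\rho)-\int_R^\rho m_c\,dr\Big]\le\Big(1+\frac\nu4\Big)h_1+\frac34\,(J-h_1-h_2)+C\Delta. \tag{20}$$

We prove this by constructing a state in $B_\rho$ with the same $Q$ and $b_r$ on $S_\rho$. We use two consequences of the Sobolev embeddings.

- (S1) A harmonic function in the unit ball satisfies $\|v\|_{L^3(B)}\le C\|v\|_{L^2(\partial B)}$.
- (S2) A function on the unit sphere whose support has area $O(s^2)$ satisfies $\|v\|_{H^{-1/2}}\le C\|v\|_{L^{4/3}}\le Cs^{1/2}\|v\|_{L^2}$.

**(i) Discs.** Grow the family for a suitable time $\tau\le1$, so that $\sum a_i\oint_iu\le C(1+g)$. At most four discs have nonzero strength. Start with their centers and with $s'=100s$. Whenever two centers are closer than $10s'$, drop one and multiply $s'$ by 20. At the end $s'\asymp s$, and each disc of nonzero strength lies within $s'$ of a remaining center.

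Around each remaining center, choose a circle of radius between $s'$ and $2s'$ that meets no disc and satisfies $s'\oint u\le C(1+g)$. This is possible because the forbidden radii have measure at most $6s$. These circles bound the *large* discs. The discs outside them are the *small* discs, and all have strength zero.

**(ii) Radial defect lines.** In a large disc of strength $k$, place $2k$ points of strength $\frac12$. For the second choice of $m_c$, place $k$ points of strength 1 instead. Keep the points within $s'/2$ of the center and at least $s'/10$ apart. Denote their strengths by $\sigma_j$ and the angular distances to them by $d_j$, and let $d=\min d_j$.

In a stereographic coordinate $\zeta$, let the line field $t_0$ make the angle $\sum\sigma_j\arg(\zeta-\zeta_j)$ with the real axis. It is smooth at infinity because $\sum\sigma_j=2$. Its covariant gradient has the same modulus as the gradient of $\sum\sigma_j\ln\sin(d_j/2)$. Hence $|\nabla_\omega t_0|\le\sum\sigma_j/d_j+1$.

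Set $U_0=Q^0[t_0]$ outside the following cores.

- For strength $\frac12$, the core is $d<1/r$. There $U_0=rd\,Q^0[t_0]$.
- For strength 1, the core is $d<r/\ell$. There $U_0=Q^0[n]$, with $n=t_0\sin(\pi\ell d/2r)+\omega\cos(\pi\ell d/2r)$. In this case $t_0$ is orientable.

Each core contributes $O(1)$ per sphere, and $|\nabla U_0|\le C/(rd)$ everywhere. Integrating the bound on $\nabla_\omega t_0$ gives
$$\int_{S_r}\tfrac12|\nabla U_0|^2\le m_c(r)+C\ln(1/s),\qquad \int_{S_r}V(U_0)\le C. \tag{21}$$

**(iii) Phase.** The fields $t$ and $t_0$ have equal indices on every boundary circle. So outside the discs, $t$ is $t_0$ rotated about $\omega$ by a single-valued angle $\varphi$, and
$$\sqrt2\,S|\nabla_\omega\varphi|\le(1+C\delta_0)|\nabla_\omega U|+C/d .$$
Extend $\varphi$ into each disc linearly along radii, with its boundary mean as the central value. The Poincaré inequality on the circles and step (i) bound $\int|\nabla_\omega\varphi|^2$ over all discs by $C(1+g)$. Outside the discs, for small $\delta_0$,
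$$S^2\int|\nabla_\omega\varphi|^2\le1.1\,I_{\rm out}+C\ln(1/s).$$

Put $\rho'=(1-4s')\rho$, and let $\tilde\varphi$ be the harmonic extension of $\varphi$ to $B_{\rho'}$. A harmonic of degree $l$ has weight $l$ in the ball and $l(l+1)\ge2l$ on the sphere. We use this for the part of $\nabla_\omega\varphi$ outside the discs, and (S2) for the part inside. The result is
$$S^2\int|\nabla\tilde\varphi|^2\le\rho\,(0.6\,I_{\rm out}+C\Delta).$$

Let $U_1$ be $U_0$ rotated about $\omega$ by $\tilde\varphi$. Then $V(U_1)=V(U_0)$ and
$$|\nabla U_1|\le\Gamma\equiv|\nabla U_0|+\sqrt2\,S|\nabla\tilde\varphi|+C/r .$$
The cross terms of $\Gamma^2$ that contain $\tilde\varphi$ are at most $C|\nabla\tilde\varphi|/(rd)$. On $d>s$, their integral is at most $0.1\,S^2\int|\nabla\tilde\varphi|^2+C\rho\ln(1/s)$. On $d<s$, the rescaled $L^{3/2}$ norm of $1/(rd)$ is $O(s^{1/3})$, so (S1) bounds the integral by $C\rho\Delta$. Hence
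$$\int_{R<r<\rho'}\tfrac12\Gamma^2\le\int_R^\rho m_c\,dr+\rho\,(0.7\,I_{\rm out}+C\Delta). \tag{22}$$

**(iv) Matching layer.** We join $U$ on $S_\rho$ to $U_1$ on $S_{\rho'}$ through two layers of relative thickness $2s'$, in the manner of Luckhaus [16]. In this step lengths are divided by $\rho$, and "energy" means the integral of $\frac12|\nabla U|^2+\rho^2V$.

We use the following extension. Suppose a map is given on the boundary of a cylinder whose radius and height are of order $a$. Extend it as a constant along rays from the center, in a smooth frame in which $\mathcal M$ is fixed. Its energy is at most $Ca$ times the boundary energy, plus $Ca^3$.

In each small disc, define $U^\sharp$ by extending $\varphi$, $\alpha$ and the components of $Y$ in the frame $(t,\omega\times t,\omega)$ linearly toward their boundary means. Near $\mathcal M$ we have $V\asymp|Y|^2+E^2\alpha^2$. So $U^\sharp$ has energy at most $C(a_i\oint_iu+a_i^2/s^2)$ on the disc.

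In the first layer we keep $U$ independent of depth, except below the small discs. There we pass from $U$ to $U^\sharp$ in a cylinder of height $a_i$, and keep $U^\sharp$ below it.

In the second layer, outside the large discs, we reduce $\alpha$ and $Y$ linearly to zero. This ends at $U_1$. The squared depth derivative is at most $C(\alpha^2+|Y|^2)/s^2$. It is bounded by $C\rho^2V$ at the top of this layer, because $\rho E\asymp1/\eta\ge1/s$. Finally, we fill the cylinders below the large discs by the extension above.

The boundary energies that occur add up to at most $C[g+m_c(\rho)+\ln(1/s)]$. Both layers have thickness $O(s)$, so they cost at most $C\rho\Delta$ in the original units. Let $Q_1$ be the tensor that corresponds to the field $U$ now defined on $R<r<\rho$.

**(v) Induction.** Let $\tilde b$ be the gradient of the harmonic function in $B_\rho$ with normal derivative $b_r$. In terms of the spherical harmonic components $b_r^{(l)}$,
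$$\int_{B_\rho}|\tilde b|^2=\rho\sum_{l\ge1}\frac1l\int_{S_\rho}\big(b_r^{(l)}\big)^2 .$$

By (19), the set where $|b|>s$ has solid angle at most $Cg/(s\rho)^2\le C\ell/\rho^3\le s^2$. By (S2), deleting $b$ on this set changes the sum above, and the surface expressions for $h_1$ and $h_2$, by at most $Cs^{1/2}g$. On the remaining set we use (8). Since $1/l\le\frac12$ for $l\ge2$, we obtain $\int_{S_\rho}X\ge h_1+h_2-C\Delta$ and
$$\frac1{\rho\,\varepsilon_\perp}\int_{B_\rho}|\tilde b|^2\le h_1+\frac12\Big(\int_{S_\rho}X-h_1-h_2\Big)+C\Delta. \tag{23}$$

**(vi) Alignment with the induction.** Let $\chi_1(r)$ decrease linearly from 1 at $\rho'-s\rho$ to 0 at $\rho'$, and be constant elsewhere. Let $O$ be the smallest rotation that takes $\omega$ to the direction of $D_0+\chi_1\tilde b$. Our comparison state is $(OQ_1O^T,\tilde b)$. It takes values in $\mathcal K$ and has the required data on $S_\rho$.

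For $r\le\rho'$, interior estimates for harmonic functions give $|\tilde b|\le Cg^{1/2}/(s\rho)$ and $|\nabla\tilde b|\le Cg^{1/2}/(s\rho)^2$. By (19), it follows that $|\tilde b|/|D_0|\le Cs$ and $|\nabla O|\le C/r$. So (9) and (22) bound the gradient energy in $r<\rho'$, with an additional error $C\rho\Delta$.

Where $\chi_1=1$ and outside the cores, $D_0+\tilde b$ is an eigenvector of the new dielectric tensor with eigenvalue $\varepsilon_r$. Equation (6) then gives exactly $X=|\tilde b|^2/\varepsilon_r$.

Elsewhere we use $|O-I|\le C|\tilde b|/E$, together with the bound $C\,{\rm dist}(U,\mathcal M)$ on the tangential part of $Q_1\omega$. These show that the rotation increases $W$ by at most $C(V+|\tilde b|^2)$, so $X\le C(V+|\tilde b|^2)$. This region has volume at most $Cs\rho^3$. By (S1), $|\tilde b|^2$ contributes at most $Cs^{1/3}\rho g$ there. The contribution of $V$ was bounded in (ii) and (iv).

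Finally, $|\tilde b|^2$ is subharmonic, so the particle contains at most the fraction $(R/\rho)^3$ of its integral. We choose $K$ with $\varepsilon_\perp/(\varepsilon_pK^3)\le\nu/4$. Adding (22), the layer cost, and (23) multiplied by $1+\nu/4$, and using minimality, we obtain (20). ∎

### 3.3 Passage from large to small radii

We use two reference densities, $m_0=0$ and $m_0=m-C_0\ln\Lambda$. The second is used only for $\rho\le\ell^{1-\gamma}$. For either one, put
$$z=g-m_0,\qquad x=\frac1\rho\Big[G(\rho)-\int_R^\rho m_0\,dr\Big],\qquad y=x-\nu h_1 .$$
In both cases $z\ge\frac12\int_{S_\rho}X\ge c\int_{S_\rho}|b|^2$. Hence $h_2\le Cz$ and $h_1\le Cx$. We fix $\nu$ so small that $x/2\le y\le x$ and $2\nu h_2\le z/2$.

A dot denotes $d/d\lambda=-\rho\,d/d\rho$. We have $\dot x=x-z$. The mean of $b$ over $S_\rho$ is $\beta_1/3+\beta_2$, so $\dot\beta_1=2\beta_1-3\beta_2$. Therefore
$$\dot h_1\ge2h_1-2(2h_1h_2)^{1/2}\ge h_1-2h_2,$$
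$$\dot y\le x-(z+\nu h_1-2\nu h_2)\le y-z/2. \tag{24}$$
In particular, $\dot y\le-y$ whenever $z\ge4y$.

Suppose now that the comparison inequality applies and that $J\le z+C\Delta$. The latter holds by (9) for $m_0=0$. For the other reference it holds by (15), if we use the final family of Section 3.1. Put
$$\Delta'=\Delta+\frac1\rho\Big|\int_R^\rho(m_c-m_0)\,dr\Big| .$$
Multiply (20) by $1+\nu/2$ and use $z-h_1-h_2\ge-C\Delta$. This gives
$$(1+\nu/2)\,x\le(1+\nu)h_1+(z-h_1-h_2)+C\Delta'\le z+\nu h_1-2\nu h_2+C\Delta' .$$
Combining this with (24), we find
$$\dot y\le-\tfrac12\nu y+C\Delta'. \tag{25}$$
Thus the excess energy per unit radius decays toward the particle, and errors made at large radii do not accumulate.

## 4 Results

### 4.1 A particle in a spherical cell

**Result 1.** *Fix $0<\gamma<1/2$. Let $\ell$ be sufficiently large, and let $(\ell\Lambda)^{1/2}\le R<H\le\ell^{1-\gamma}$. Then every minimizer satisfies*
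$$\int_R^\rho|g-m|\,dr\le C\rho\ln\Lambda\qquad\text{for all }R\le\rho\le H. \tag{26}$$
*Moreover, for each $M$ with $\Lambda^{48}\le M\le\ell^{\gamma/2}$, there is an exceptional set $\Sigma$ of radii with*
$$|\Sigma\cap(R,\rho)|\le C\rho\,\frac{\ln\Lambda}{\ln M}\qquad\text{for all }\rho\le H, \tag{27}$$
*such that the following holds on each sphere $S_r$ with $r\notin\Sigma$. Lengths are measured on $S_r$.*

*(a) If $r\le r_*/M$, then $Q$ is within $2/\Lambda$ of $\mathcal M$ outside disjoint discs of total radius $ar$, for some $a\in[M^{-1},M^{-1/2}]$. Exactly four discs have nonzero strength. Each has strength $+\frac12$, and their mutual distances exceed $ar$.*

*(b) If $r\ge Mr_*$, then $Q$ is within $2/\Lambda$ of $\mathcal M$ outside disjoint discs of total radius at most $Mr^2/\ell$. Exactly two discs have nonzero strength, and each has strength $+1$. Furthermore, outside discs of total radius at most $M$, $Q$ is within $2/\Lambda$ of $\mathcal N$ and the director is orientable.*

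For $M=\Lambda^A$ the exceptional fraction is $C/A$, so the crossover is located within a power of $\ln Z$. For $M=\exp\sqrt\Lambda=\ell^{o(1)}$ the exceptional fraction tends to zero. For $\gamma<1/3$ the cell can contain both ranges.

*Proof of (26).* We take $m_0=m-C_0\ln\Lambda$ and $s=\Lambda^{-6}$, and start at the wall. If $H\ge r_*$, we use the trial state (12) and the identity
$$\int_0^{r_*}[2\kappa\ln(\ell/r)-m]\,dr=3\kappa r_* .$$
If $H<r_*$, we use $b=0$ and the field $U_0$ of step (ii) with four fixed points. In both cases $G(H)\le\int_R^Hm\,dr+CH$. Hence $y(H)\le C\ln\Lambda$.

Now let $KR\le\rho<H$, and suppose $y\le\sqrt\Lambda$. If $z\ge4y$, then $\dot y\le-y$. Otherwise $z<4\sqrt\Lambda$. Then $g\le\Lambda^2$, and (17) excludes negative strengths. The comparison inequality applies with $\Delta\le C\ln\Lambda$.

We choose $m_c=2\kappa\ln(\ell/r)$ if $\rho>r_*$ and $p=0$, and $m_c=\kappa\ln r$ otherwise. By (25), there is a constant $C_1$ such that $y(H)\le C_1\ln\Lambda$ and
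$$\dot y\le-\tfrac12\nu\,\big(y-C_1\ln\Lambda-C_1\mathcal L\big). \tag{28}$$
Here $\mathcal L=\ln(\rho/r_*)$ if $z<4y$, $\rho>r_*$ and $p\ge2$. In all other cases $\mathcal L=0$.

While $y\le2C_1\ln\Lambda$, inequality (18) shows that $\mathcal L\ne0$ requires
$$\ln(\rho/r_*)\le(11C_1/\kappa)\ln\Lambda .$$
So $y\le C_1\ln\Lambda$ persists until $\rho$ has decreased into this range. From then on $\mathcal L\le(11C_1/\kappa)\ln\Lambda$, and (28) keeps $y\le C\ln\Lambda$. In particular, $y$ never reaches $\sqrt\Lambda$.

We conclude that
$$\int_R^\rho z\,dr\le\rho x\le C\rho\ln\Lambda \tag{29}$$
for $KR\le\rho\le H$. Since $z\ge0$, the bound at $\min(KR,H)$ also covers smaller $\rho$. This proves (26).

*Proof of (a) and (b).* Let $\Sigma$ consist of the radii where $z>(\kappa/32)\ln M$, together with a null set. Then (27) follows from (29). For $r\notin\Sigma$, Section 3.1 applies and gives $\Xi\le\frac1{16}\ln M$.

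Let $r\le r_*/M$. Then (18) forces $p\ge4$, so $q_p=1$. The quantity $q-1=\sum k_i(k_i-\frac12)$ is at least $\frac12$ unless the nonzero strengths are four copies of $\frac12$. The second stage spends the time $\frac12\ln M$ at sizes between $M^{-1}$ and $M^{-1/2}$. So at some size $a$ in this range there are exactly four such discs.

Suppose two of them were within the angular distance $a$. Enclose both in a disc of radius $2a$, merge, and continue the growth. This loses at most the time $\ln3$, so (15) remains valid up to a constant. But now $q-1\ge\frac12$ for a time exceeding $\frac14\ln M$. Hence $z\ge(\kappa/16)\ln M-C$, a contradiction. With (9), this proves (a).

Let $r\ge Mr_*$. Then (18) forces $p=0$. The quantity $q-2=\sum k_i(k_i-1)$ is at least 2 unless the nonzero strengths are two copies of 1. The second stage spends at least the time $\frac12\ln M$ at sizes below $Mr/\ell$, so this configuration occurs there. Likewise, the first stage spends at least the time $\frac12\ln M$ at sizes below $M/r$, so $p_1=0$ at one of them. The boundary circles generate the fundamental group of the complement of the discs. The director is therefore orientable on that complement, which proves (b). ∎

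### 4.2 Loss of axial symmetry

We call $Q$ axially symmetric if it is equivariant under all rotations about some axis through the center of the particle.

**Result 2.** *There is a constant $C_2$ such that, for sufficiently large $\ell$ and*
$$(\ell\Lambda)^{1/2}\le R\le r_*\Lambda^{-C_2}, \tag{30}$$
*no minimizer in the unbounded nematic is axially symmetric. The same holds in the cell of Result 1 if $H\ge2R$.*

*Proof.* Suppose a minimizer is axially symmetric. For small $\delta$, the set $\{{\rm dist}(U,\mathcal M)\ge\delta\}$ on a sphere is a union of circles of latitude. It contains both poles, where $U$ is a multiple of $\omega\omega-I/3$.

Consider a family of small size that covers this set. Each such circle lies in a single disc, and that disc contains a pole. So only the two polar discs meet the set. On the equator, $t$ makes a constant angle with the meridians. Hence the two polar discs have strength $+1$, and all other discs have strength zero.

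In the cell, this contradicts Result 1(a) with $M$ a sufficiently large power of $\Lambda$.

In the unbounded nematic we must first replace the starting bound at the wall. We take $m_0=0$ and a small constant $s$, and call a radius *regular* if $\eta(1+g)\le s^2$. At a regular radius, (14) with $\delta=\delta_0$ gives a family of size at most $s$. Its nonzero strengths are $+1,+1$, so (25) applies with $m_c=2\kappa\ln(\ell/r)$.

If $g<4y$, the term $Cs^{1/3}g$ in (25) is at most $\nu y/4$, once $s$ is fixed small enough. If $g\ge4y$, we use (24). Thus
$$\dot y\le-\tfrac14\nu y+C(1+\lambda) \tag{31}$$
at every radius $\rho\ge KR$ that is regular or has $g\ge4y$.

Put $\hat y=ye^{-\lambda}$. By (13), $\hat y\le G(\infty)/\ell\le C$. Let $\lambda$ exceed a large constant.

- At an irregular radius, $g\ge s^2e^\lambda/2$. Then (24) gives $d\hat y/d\lambda\le-s^2/4$.
- At a regular radius, (31) gives $d\hat y/d\lambda\le-\hat y+s^2/16$.

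After a bounded interval of $\lambda$, therefore, $\hat y\le s^2/8$ holds and persists. From then on every irregular radius has $g\ge4y$, so (31) holds at all radii. Integration gives
$$G(\rho)\le C\rho\Lambda\qquad(KR\le\rho\le r_*).$$

On this range we now take $\gamma=1/3$, $m_0=m-C_0\ln\Lambda$ and $s=\Lambda^{-6}$. Then $y\le C\Lambda$. If $z<4y$, we have $g\le\Lambda^2$, and the nonzero final strengths in Section 3.1 are again $+1,+1$. We apply (25) with $m_c=\kappa\ln r$, that is, with a comparison state containing four disclinations. Together with (24), this gives
$$\dot y\le-\tfrac12\nu y+C\ln\Lambda$$
at all radii in the range. Hence, for large $C_2$,
$$y(KR)\le C\Lambda\,(KR/r_*)^{\nu/2}+C\ln\Lambda\le C\ln\Lambda .$$

Some sphere with $R<r<KR$ thus has $z\le C\ln\Lambda$. Choose $M$ as a power of $\Lambda$ so large that $z\le(\kappa/32)\ln M$, and then $C_2$ so large that $KR\le r_*/M$. The proof of Result 1(a) produces four discs of strength $+\frac12$ on this sphere. This contradicts axial symmetry. ∎

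## 5 Summary and remarks

We have studied the global minimizers around a strongly charged sphere for $\varepsilon_1<0$, keeping the full coupling to the Poisson equation.

(i) In a spherical cell with $R\ll r_*\ll H$, four $+1/2$ disclinations cross nearly every sphere from the immediate vicinity of the particle out to $r_*$. Farther out they have joined in pairs, leaving two $+1$ cores. This is the ansa structure of [4]. In physical units, and up to logarithmic factors,
$$r_*\simeq\big(Z^2e^2\xi/8\pi L\big)^{1/3},$$
independently of $R$ and $H$.

(ii) In the cell, the threshold for ansae is $R\sim r_*$, or $Z\propto R^{3/2}$. A large value of $\ell/R$ is not sufficient, since only case (b) of Result 1 occurs for ratios as large as $\ell^{1/3}/M$. For a small surface charge density $\sigma$, the critical radius scales as $\sigma^{-2}$ up to logarithms. The estimate in [4] was $\sigma^{-1}$.

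(iii) Above this threshold, axial symmetry is broken both in the cell and in the unbounded nematic. Axisymmetric solutions of the type computed in [3] are then not ground states.

We add three remarks on the scope of these results.

(1) They are asymptotic in $Z$, and we have not computed the constants. The cell in Result 1 is smaller than $\ell$. This was also true of the simulation that showed ansae in [4], where the half-width was 32 mesh units and $\ell$ was about 140.

(2) Result 1 describes all spheres outside the exceptional set. It does not assert that the cores are smooth curves, and it does not exclude point defects, boojums, or small neutral loops.

(3) In the unbounded nematic we have proved the loss of symmetry but not the size law. The wall enters Result 1 only through the bound $y(H)\le C\ln\Lambda$. The size law would therefore follow from this bound at a single radius $\ell^{1-\gamma}$ with $\gamma<1/3$. Establishing it requires ruling out additional lines of negative strength that enter from $r\sim\ell$.

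## References

1. H. Stark, Phys. Rep. **351**, 387 (2001).
2. A. Onuki, J. Phys. Soc. Jpn. **73**, 511 (2004).
3. L. Foret, A. Onuki, Phys. Rev. E **74**, 031709 (2006).
4. K. Tojo, A. Furukawa, T. Araki, A. Onuki, Eur. Phys. J. E **30**, 55 (2009); arXiv:0908.1455.
5. M. Tasinkevych, N. M. Silvestre, M. M. Telo da Gama, New J. Phys. **14**, 073030 (2012); Q. Liu, B. Senyuk, M. Tasinkevych, I. I. Smalyukh, Proc. Natl. Acad. Sci. USA **110**, 9231 (2013).
6. J. C. Everts, B. Senyuk, H. Mundoor, M. Ravnik, I. I. Smalyukh, Sci. Adv. **7**, eabd0662 (2021).
7. S. Alama, L. Bronsard, X. Lamy, arXiv:1710.04756; F. Alouges, A. Chambolle, D. Stantejsky, arXiv:2005.06238; L. Bronsard, D. Louizos, D. Stantejsky, arXiv:2403.20274.
8. Y. Huang, Y. Yu, arXiv:2601.12065; H. M. Tai, Y. Yu, arXiv:2602.17233.
9. G. Di Fratta, V. Slastikov, A. Zarnescu, arXiv:2607.23315.
10. V. Vitelli, D. R. Nelson, Phys. Rev. E **74**, 021711 (2006).
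11. T. C. Lubensky, J. Prost, J. Phys. II France **2**, 371 (1992).
12. M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems* (Princeton University Press, 1983).
13. W. Gustin, J. Math. Mech. **9**, 229 (1960).
14. E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier, S. Serfaty, *Vortices in the Magnetic Ginzburg-Landau Model* (Birkhäuser, 2007), Chapter 4.
15. G. Canevari, Arch. Ration. Mech. Anal. **223**, 591 (2017).
16. S. Luckhaus, Indiana Univ. Math. J. **37**, 349 (1988).
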